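\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Random Cones in High Dimensions:\\
The Face Structure of the Cover--Efron Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cover--Efron cone is generated by $n$ Gaussian vectors in $\R^d$,
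conditioned not to span $\R^d$ positively. We strengthen the limit theorems
for its expected face numbers to distributional ones, throughout the range
$d/n\to\delta\in(0,1)$. For fixed $k$ we find the exact asymptotics of the
distribution function of the proportion of $k$-subsets that span faces, and
of the probability of $k$-neighbourliness. The latter drops from one to zero
when $n-2d$ is of order $d/\log d$, and decays like an explicit power of $d$,
with a logarithmic correction, when $\delta<1/2$. These results follow from a
structure theorem: a small set of generators spans a face essentially if and
only if its total weight is below a random threshold. We also obtain the limit
laws in the critical windows for increasing $k$, and give an application to
random Gale diagrams.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$, $n>d$, be independent standard Gaussian vectors in
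$\R^d$. Their positive hull, conditioned to differ from $\R^d$, is the
\emph{Cover--Efron cone} $C_{n,d}$. By Wendel's theorem \cite{Wen}, the
conditioning event has probability
\[
p=p_{n,d}=\bP[\Bin(n-1,1/2)\le d-1].
\]
For $1\le k<d$, let $f_k(C_{n,d})$ be the number of $k$-dimensional faces. Then
\[
R_k:=f_k(C_{n,d})\Big/\binom nk
\]
is the proportion of $k$-sets of generators that span a face. The cone is
\emph{$k$-neighbourly} if $R_k=1$.

Cover and Efron \cite{CE} showed that $\bE R_k=p_{n-k,d-k}/p_{n,d}$.
Following work of Donoho and Tanner \cite{DT} on the unconditioned cone, Hug
and Schneider \cite{HS1} analysed this quotient when $d/n\to\delta$. For fixed
$k$ it tends to $(2\delta)^k$ if $\delta<1/2$ and to $1$ if $\delta>1/2$.
Godland, Kabluchko and Th\"ale \cite[Theorems 4.1 and 4.2]{GKT} proved that the
limit is $1$ also for $\delta=1/2$, and that
\begin{equation}\label{eq:GKT}
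1-\bE R_k\sim\frac{e^{-c^2/4}}{\Phi(-c/\sqrt2)}\,\frac{k}{2\sqrt{\pi d}}
\qquad\text{if}\quad n=2d+c\sqrt d+o(\sqrt d),
\end{equation}
where $\Phi$ is the standard normal distribution function. Their Theorem 4.4
gives the limit of $\bE R_k$ in the critical windows for increasing $k$; see
also \cite{HS2}. All of these are statements about first moments. The
neighbourliness results of \cite{DT,HS1,HS2} come from a union bound and
concern $\delta>1/2$. Recently Kabluchko \cite{Kab} obtained a distributional
limit theorem for face numbers in a different regime, in which $n-d$ and $d-k$
are fixed.

We determine the distributions behind these expectations. Put
\[
\omega=\omega_{n,d}:=2^{-n}\binom n{d+1},\qquad
\beta:=\frac{n(n-2d)}{d^2}>-1,\qquad
F_k(x):=\bP\big[\chi^2_{\Bin(k,1-\delta)}\le x\big],
\]
where $\chi_0^2=0$. For every $\delta\in(0,1)$ and all fixed $k$ and $x>0$,
Theorem \ref{thm:law} states that
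\begin{equation}\label{eq:law}
\bP[R_k\le F_k(x)]\sim\frac\omega p\int_0^xe^{-\beta y/2}\,dy .
\end{equation}
The right-hand side has a limit in $(0,1)$ for $\delta<1/2$, has order
$d^{-1/2}$ in the window \eqref{eq:GKT}, and is exponentially small for
$\delta>1/2$. Theorem \ref{thm:nb} shows that, whenever $2d\le n=O(d)$,
\begin{equation}\label{eq:Psi}
\bP[C_{n,d}\text{ is $k$-neighbourly}]\sim
\Psi_k:=\frac{\Gamma(k\beta+k+1)}{k!\,(\beta+1)^k}
\left(\frac{\sqrt{\pi\log d}}{n-d}\right)^{k\beta}.
\end{equation}
In particular, the limit is $e^{-2ak}$ if $n-2d\sim ad/\log d$. The same
theorem gives the exact asymptotics of the complementary probability for every
$\delta$. In the window \eqref{eq:GKT} that probability has order
$d^{-1/2}\log d$, so the deficit in \eqref{eq:GKT} is caused entirely by rare
cones.

For increasing $k$ the two critical windows of \cite[Theorem 4.4]{GKT} behave
differently. At $\delta=1/2$ the limit of $R_k$ is a Bernoulli variable, and
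neighbourliness is lost already for $k$ of order $\sqrt d/\log d$ (Theorem
\ref{thm:half}). For $\delta>1/2$ the limit is $\Phi$ evaluated at a Gaussian
variable with explicit parameters (Theorem \ref{thm:window}).

Behind \eqref{eq:law} and \eqref{eq:Psi} lies a description of the individual
faces, Theorem \ref{thm:crit}. There are weights $t_1,\dots,t_n$ with a simple
joint law such that, up to a small error, a small set $I$ spans a face
precisely when $\sum_{i\in I}t_i^2\le W^2$. Here $W$ is the Gaussian width of
the dual cone. To prove this we view the dual cone from a random boundary
point, in the spirit of the lowest-vertex representation of Poisson cells
\cite[Section 10.4]{SW}. We show that it has small diameter and apply the
Dvoretzky--Milman theorem. Theorem \ref{thm:window} uses instead Gale duality,
as in \cite{Kab}, and a version of the cavity method \cite{Tal}.

Our results hold for all rotation invariant laws of the generators without an
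atom at the origin, since lengths do not affect faces. Unlike the expectations,
they are not distribution-free (Remark \ref{rem:free}). We do not treat the
endpoints $\delta\in\{0,1\}$, nor neighbourliness for increasing $k$ when
$\delta\ne1/2$.

Section \ref{sec:pre} collects known tools, and Section \ref{sec:dual} studies
the dual cone. Section \ref{sec:crit} contains the face criterion and a local
limit theorem for $W$. The limit theorems for face numbers and the application
to Gale diagrams are in Section \ref{sec:faces}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $x_\pm=\max(\pm x,0)$, coordinatewise for
vectors. Gaussian vectors and matrices have independent standard normal
entries; $g,g'$ denote independent Gaussian vectors and $N,N_1,N_2,\dots$
independent standard normal variables. The density of $\chi_j^2$ is
$\varphi_j$. Recall that
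\begin{equation}\label{eq:chi}
\bP[\chi_j^2\le x]\le(ex/j)^{j/2},\qquad
\bP[\chi^2_{j}\le x]-\bP[\chi^2_{j+2}\le x]=2\varphi_{j+2}(x).
\end{equation}
Throughout, $d/n$ stays in a fixed compact subset of $(0,1)$. The letter $C$
denotes large constants, which may change from line to line and depend only on
that subset (and on $k$ when $k$ is fixed). Changing $n$ or $d$ by $j\le d/C$
changes $\omega_{n,d}$ by a factor of at most $e^{Cj}$.

\subsection{Gaussian inequalities}

We use freely Gaussian concentration and isoperimetry, the Poincar\'e
inequality, and its $L^a$ form
$\|f-\bE f\|_a\le C_a\|\,|\nabla f|\,\|_a$ \cite{Pis}. Let
$h_T(y)=\max_{v\in T}\langle y,v\rangle$, and let $A$ be a Gaussian
$j\times d$ matrix.

If $T\subset\mathbb S^{d-1}$ is compact and $B\subset\R^j$ is closed and
convex, then
\begin{equation}\label{eq:gordon}
\bP[AT\cap B\neq\emptyset]\le2\,\bP[\dist(g,B)\le h_T(g')_+].
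\end{equation}
For compact $B$ this is Gordon's min-max theorem \cite{Gor}, in the form given
in \cite{TOH}, applied to
$\min_{v\in T}\max_{|y|\le1}(\langle y,Av\rangle-h_B(y))$. General $B$ follow
by exhaustion.

If a compact set $T$ lies in the centred ball of radius $D$, then for $s\ge j$,
with probability at least $1-2e^{-s}$,
\begin{equation}\label{eq:dvor}
\max_{|y|=1}\big|h_T(A^\top y)-\bE h_T(g)\big|\le CD\sqrt s .
\end{equation}
This is the Gaussian form of the Dvoretzky--Milman theorem \cite{Gor}.

\subsection{Convex cones and conic intrinsic volumes}

All cones are polyhedral. Let $\Pi_K$ be the metric projection onto $K$. The
intrinsic volume $v_\ell(K)$ is the probability that $\Pi_Kg$ lies in the
relative interior of an $\ell$-face. Given this event, $|\Pi_Kg|$ has the law
of $\chi_\ell$ \cite{MT}. Hence the distribution $(v_\ell(K))_\ell$ has mean
$\Delta(K):=\bE|\Pi_Kg|^2$, the statistical dimension, and by the Poincar\'e
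inequality its variance is at most $2\Delta(K)$.

For a Gaussian $j\times d$ matrix $Z$ and $\ell\ge1$, the kinematic formula
\cite[Section 6.5]{SW} gives
\begin{equation}\label{eq:kin}
\bE v_\ell(K\cap\ker Z)=v_{\ell+j}(K),\qquad
\bE v_\ell(K\cap\{w:Zw\ge0\})=\bE v_{\ell+\Bin(j,1/2)}(K).
\end{equation}
If $K$ is not a subspace, the Crofton and Gauss--Bonnet formulas give
\begin{equation}\label{eq:crofton}
\bP[K\cap\ker Z=\{0\}]=2\big(v_{j-1}(K)+v_{j-3}(K)+\cdots\big).
\end{equation}

For $K\ne\{0\}$ let $T_K=K\cap\mathbb S^{d-1}$, and let
$W(K)=\bE h_{T_K}(g)\ge0$ be the \emph{width} of $K$. Since
$|\Pi_Kg|=h_{T_K}(g)_+$, we have $v_0(K)\le1/2$ and
$W(K)^2\le\Delta(K)\le W(K)^2+1$. By Markov's inequality,
\begin{equation}\label{eq:quarter}
\sum_{1\le\ell\le8r}v_\ell(K)\ge\frac14\qquad
\text{if }r\ge\max(1,W(K)^2).
\end{equation}
We call $K\subset\R^d$ \emph{$s$-thin} if $K\neq\{0\}$, $W(K)^2\le s$, and
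$T_K$ has diameter at most $(s/d)^{1/3}$.

\section{The dual cone}\label{sec:dual}

From now on the $X_i$ are unconditioned. Let $X$ be the matrix with rows $X_i$
and $X_I$ its submatrix with rows in $I$. Put
\[
S=\{w:Xw\ge0\},\qquad S^I=\{w:X_{[n]\setminus I}\,w\ge0\},\qquad
\cE=\{S\neq\{0\}\},\qquad W=W(S).
\]
Then $\bP[\cE]=p$, and $C_{n,d}$ is the positive hull of the $X_i$ given $\cE$.
We call $I\subset[n]$, $1\le|I|<d$, a \emph{face} if the $X_i$, $i\in I$, span
a face of the positive hull. By general position, this happens if and only if
$S^I\cap\ker X_I\ne\{0\}$.

Let $\xi$ be a Gaussian vector independent of $X$. If $\Pi_S\xi\ne0$, put
\[
u=\frac{\Pi_S\xi}{|\Pi_S\xi|},\qquad t_i=\langle X_i,u\rangle,\qquad
J=\{i:t_i=0\},\qquad L=d-|J|.
\]
Otherwise put $L=0$. Thus $\bP[L=\ell\mid X]=v_\ell(S)$. We write
$t_I=(t_i)_{i\in I}$.

\subsection{The cone seen from a random point}

\begin{lemma}\label{lem:rep}
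Let $J_0\subset[n]$ have $d-\ell$ elements, $\ell\ge1$. The event
$\{L\ge1,\ J=J_0\}$ has probability $2^{-n}$, and conditionally on it the
following hold.
\begin{enumerate}
\item[(a)] Given $(X_J,\xi)$, we have $X_i=t_iu+Y_i$ for $i\notin J$, where the
$t_i$ are distributed as $|N|$, the $Y_i$ are Gaussian in $u^\perp$, and all of
these are independent.
\item[(b)] $X_J$ has the law of $(\mathrm{Id}+\lambda\lambda^\top)^{-1/2}G$,
where $\lambda_i=|N_i|/\chi_{\ell+1}$, the variables $N_i,\chi_{\ell+1},G$ are
independent, and the density of $G$ with respect to the law of a Gaussian
matrix has second moment at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=X_{J_0}$ and write $\xi=x-M^\top\lambda$ with $x\in\ker M$. By the
optimality conditions for the projection, the event is almost surely
\[
\{\lambda_i>0\text{ for }i\in J_0,\quad
\langle X_i,x\rangle>0\text{ for }i\notin J_0\},
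\]
and on it $\Pi_S\xi=x$. Changing the sign of $X_i$ preserves $x$ and reverses
only the $i$-th inequality. This gives the probability and (a).

Given $M$, the vector $\lambda$ is centred normal with covariance
$(MM^\top)^{-1}$. So $(M,\lambda)$ has density proportional to
\[
\det(MM^\top)^{1/2}
\exp\big(-\tfrac12\operatorname{tr}M^\top(\mathrm{Id}+\lambda\lambda^\top)M\big).
\]
For $G=(\mathrm{Id}+\lambda\lambda^\top)^{1/2}M$, the density of $(G,\lambda)$
is therefore proportional to
\[
\det(GG^\top)^{1/2}e^{-\operatorname{tr}G^\top G/2}\cdot
(1+|\lambda|^2)^{-(d+1)/2}.
\]
The last factor, restricted to $\lambda>0$, is the stated law of $\lambda$. For
a Gaussian matrix, $\det(GG^\top)^{1/2}$ is a product of independent variables
$\chi_{\ell+1},\dots,\chi_d$. Since
$\bE\chi_i^2/(\bE\chi_i)^2\le(i+1)/i$, the bound in (b) follows.
\end{proof}

The lemma holds for all $n$ and $d$. It recovers the known formulas
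(see \cite{GKT})
\begin{equation}\label{eq:L}
\bP[L=\ell]=2^{-n}\binom n{d-\ell}\quad(\ell\ge1),\qquad
\bP[\cE,L=0]=2^{-n}\binom{n-1}{d-1}.
\end{equation}
These probabilities are at most $e^{C\ell}\omega$ and $C\omega$, respectively.
By \eqref{eq:quarter}, for $r\ge1$,
\begin{equation}\label{eq:apriori}
\bP[\cE,W^2\le r]\le4\,\bP[1\le L\le8r]\le e^{Cr}\omega .
\end{equation}

\subsection{The diameter of the dual cone}

Our error probabilities must be small compared with $\omega$, which is itself
exponentially small when $\delta\ne1/2$.

\begin{proposition}\label{prop:thin}
For $1\le r\le d/C$,
\[
\bP[1\le L\le r,\ S\text{ is not $Cr$-thin}]\le e^{-r}\omega .
\]
\end{proposition}

Applying this with a multiple of $r$, we may replace $e^{-r}$ by $e^{-Ar}$ for
any constant $A$, at the cost of enlarging $C$.

\begin{proof}
Condition on $J$, with $1\le L=\ell\le r$. We show that $S$ is $Cr$-thin with
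probability at least $1-Ce^{-r/C}$. Used with a large multiple of $r$ and
combined with \eqref{eq:apriori}, this proves the proposition. Put
\[
a=r^{1/3}d^{2/3},\qquad K=\{w:X_Jw\ge0\}.
\]

\textsc{Step 1: $W(K)\le C\sqrt a$ with the required probability.}
In Lemma \ref{lem:rep}(b) we may condition on $\chi_{\ell+1}^2\le8r$. We have
$K=G^{-1}K_0$, where $K_0=(\mathrm{Id}+\lambda\lambda^\top)^{1/2}\R_+^J$ is
isometric to $\{(z,\langle\lambda,z\rangle):z\ge0\}$. For a unit vector of the
latter cone,
\[
\langle g,z\rangle+N\langle\lambda,z\rangle
=\langle g-\sqrt a\lambda,z\rangle+(N+\sqrt a)\langle\lambda,z\rangle
\le|(g-\sqrt a\lambda)_+|+|N+\sqrt a| .
\]
Here $\sqrt a\lambda_i\ge\tau|N_i|$ with $\tau=\sqrt{a/(8r)}=d/(\sqrt8\,a)$.
Integrating the bound $\bE e^{(g_i-y)_+^2/4}\le1+Ce^{-y^2/4}$, $y\ge0$, against
the density of $\tau|N_i|$ gives
\[
\bE\exp\big(|(g-\sqrt a\lambda)_+|^2/4\big)\le(1+C/\tau)^d\le e^{Ca}.
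\]
Hence $|\Pi_{K_0}g|^2\le Ca$ outside an event of probability $Ce^{-a}$.

Suppose for the moment that $G$ is Gaussian. Append a Gaussian row $g''$ to $G$
and apply \eqref{eq:gordon} with $T=\mathbb S^{d-1}$ and
$B=K_0\times[y,\infty)$, $y>0$. This yields
\[
\bP[|\Pi_Kg''|\ge y]\le
2\,\bP\big[|g|^2-|\Pi_{K_0}g|^2+(y-N)_+^2\le|g'|^2\big],
\]
with $g\in\R^{d-\ell}$ and $g'\in\R^d$. As $\ell\le a\le d$, the right-hand
side is at most $Ce^{-a^2/(Cd)}$ when $y$ is a large multiple of $\sqrt a$. For
the true law of $G$, the Cauchy--Schwarz inequality gives the bound
$C\sqrt d\,e^{-a^2/(Cd)}$. This is at most $Ce^{-r/C}$, because
$a^2/d\ge\max(r,d^{1/3})$. Finally, $W(K)>y+2$ implies
$\bP[|\Pi_Kg''|\ge y\mid K]\ge3/4$, which proves the claim.

\textsc{Step 2: the remaining constraints.}
Condition on $(X_J,\xi)$ with $W(K)\le C\sqrt a$. Let $\rho=C_1a/d$ with $C_1$
large; we have $\rho\le1$ in the permitted range of $r$. By Lemma
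\ref{lem:rep}(a), the set $H=\{i\notin J:t_i\le\rho\}$ has at least $C_1a/C$
elements outside an event of probability $e^{-a}$.

Suppose that $\alpha u+v\in S$, where $v\perp u$ and $|v|>\rho\alpha$. Since
$-u\notin S$ we have $v\ne0$, and we may assume $|v|=1$. Then $v\in K$ and
$\langle Y_i,v\rangle\ge-\alpha t_i\ge-1$ for all $i\in H$. By
\eqref{eq:gordon}, the probability that such a $v$ exists is at most
\[
2\,\bP\Big[\sum_{i\in H}(g_i+1)_-^2\le|\Pi_Kg'|^2\Big]\le Ce^{-a}
\]
if $C_1$ is large. Outside this event, every $\alpha u+v\in T_S$ has $v\in K$,
$|v|\le\rho$ and $1-\rho^2\le\alpha\le1$. So $T_S$ has diameter at most
$4\rho\le C(r/d)^{1/3}$, and
$W\le\rho^2+\rho\,\bE_g|\Pi_Kg|\le C\sqrt r$.
\end{proof}

\section{The face criterion and the law of the threshold}\label{sec:crit}

\subsection{The face criterion}

We first describe the effect of a few random cuts on a fixed thin cone.

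\begin{lemma}\label{lem:cut}
Let $K\subset\R^d$ be $s$-thin, $1\le j\le s\le d/8$ and $\eta=(s/d)^{1/3}$.
Let $Z$ be a Gaussian $j\times d$ matrix independent of $\xi$. Fix
$u_0\in T_K$ and put $\gamma=Zu_0$ and $\Theta=W(K)^2-|\gamma|^2$. Outside an
event of probability $Ce^{-s}$ the following hold.
\begin{enumerate}
\item[(a)] Let $K_0=K\cap\ker Z$. If $\Theta>C\eta s$, then $K_0\ne\{0\}$. If
$K_0\ne\{0\}$, then $|W(K_0)^2-\Theta|\le C\eta s$.
\item[(b)] Let $K_1=K\cap\{w:Zw\ge0\}$. Suppose that $\Pi_{K_1}\xi\ne0$, let
$u$ be its direction, and put $t=Zu$. Then
\[
\big|W(K_1)^2-|t|^2-\Theta\big|\le C\sqrt\eta\,s .
\]
If all coordinates of $t$ are positive, then also
$W(K)^2-W(K_1)^2\le C\eta s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be $Z$ with the row $\xi$ appended. Put
$\gamma_0=\langle\xi,u_0\rangle$ and $\eps=C\eta\sqrt s$. Outside an event of
probability $Ce^{-s}$ we have $|\gamma|+|\gamma_0|\le C\sqrt s$ and
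\begin{align}
|h_{T_K-u_0}(A^\top y)-W(K)|&\le\eps&&\text{for all unit vectors }y,
\label{eq:ball}\\
|h_{T_{K_i}}(\xi)-\gamma_0-W(K_i)|&\le\eps&&\text{for }i=0,1,
\text{ if }K_i\ne\{0\}.\label{eq:conc}
\end{align}
The first line is \eqref{eq:dvor}. The second holds because, given $Z$, the
function $h_{T_{K_i}-u_0}$ is $\eta$-Lipschitz with Gaussian mean $W(K_i)$.

(a) By \eqref{eq:ball}, $A\conv T_K$ lies between the balls of radii
$W(K)\mp\eps$ about $(\gamma,\gamma_0)$. If $|\gamma|\le W(K)-\eps$, there is
therefore $w\in\conv T_K$ with
\[
Zw=0,\qquad\langle\xi,w\rangle=\gamma_0+\sqrt{(W(K)-\eps)^2-|\gamma|^2}.
\]
Since $1-\eta\le|w|\le1$, we get $K_0\ne\{0\}$, and normalizing $w$ changes
$\langle\xi,w\rangle$ by at most $C\eta\sqrt s$. Then \eqref{eq:conc} gives
$W(K_0)^2\ge\Theta-C\eta s$. If instead $|\gamma|>W(K)-\eps$, then
$\Theta\le C\eta s$ and this lower bound is trivial. Conversely, the outer ball
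gives $|\gamma|^2+(h_{T_{K_0}}(\xi)-\gamma_0)^2\le(W(K)+\eps)^2$, and so
$W(K_0)^2\le\Theta+C\eta s$.

(b) There is $\lambda\ge0$ with $\langle\lambda,t\rangle=0$ and
$\Pi_{K_1}\xi=\Pi_K(\xi+Z^\top\lambda)$. Hence $u$ maximizes
$\langle A^\top y,\cdot\rangle$ over $T_K$, where $y$ is the unit vector in
direction $(\lambda,1)$. Put $z=A(u-u_0)=(t-\gamma,z_0)$. By \eqref{eq:ball},
\[
W(K)-\eps\le\langle z,y\rangle\le|z|\le W(K)+\eps .
\]
So the component of $z$ orthogonal to $y$ has length at most
$C\sqrt{\eta s}$, and $|t|\le C\sqrt s$. As $(t,0)\perp y$, it follows that
$|\langle t,t-\gamma\rangle|\le C\sqrt\eta\,s$. Moreover,
$|z_0-W(K_1)|\le\eps$ by \eqref{eq:conc}. The first claim now follows from
\[
|\gamma|^2=|t|^2-2\langle t,t-\gamma\rangle+|z|^2-z_0^2 .
\]
If $t>0$, then $\lambda=0$ and $z_0=\langle z,y\rangle\ge W(K)-\eps$, which
gives the second claim.
\end{proof}

\begin{theorem}\label{thm:crit}
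Let $1\le r\le d/C$ and $\eps=Cr(r/d)^{1/6}$. On $\{1\le L\le r\}$, outside an
event of probability at most $e^{-r}\omega$, all non-empty $I\subset[n]$ with
$|I|\log(en/|I|)\le r$ satisfy
\[
|t_I|^2<W^2-\eps\quad\Longrightarrow\quad I\text{ is a face}
\quad\Longrightarrow\quad|t_I|^2\le W^2+\eps .
\]
Those among them which are disjoint from $J$ also satisfy
$0\le W(S^I)^2-W^2\le\eps$.
\end{theorem}

\begin{proof}
There are at most $e^r$ such sets, each with $|I|\le r$. Fix one, and let $L'$
be the analogue of $L$ for $S^I$. By \eqref{eq:kin},
\[
\bP[1\le L\le r\mid S^I]\le\bP[1\le L'\le2r\mid S^I].
\]
Since $\omega_{n-|I|,d}\le e^{Cr}\omega$, Proposition \ref{prop:thin} provides
a constant $C_1$ with
\[
\bP[1\le L\le r,\ S^I\text{ is not $C_1r$-thin}]\le\tfrac12e^{-2r}\omega .
\]
By \eqref{eq:apriori}, $S^I$ is $C_1r$-thin with probability at most
$e^{C_2r}\omega$. On that event apply Lemma \ref{lem:cut} with $K=S^I$,
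$Z=X_I$ and $s=C_3r$. For large $C_3$ the exceptional event has total
probability at most $\frac12e^{-2r}\omega$. Here $K_1=S$, and $K_0\ne\{0\}$ if
and only if $I$ is a face. Parts (a) and (b) of the lemma give all the
assertions.
\end{proof}

\subsection{A local limit theorem for the width}

\begin{theorem}\label{thm:local}
Fix $\eta>0$. Uniformly over intervals $[x,x']\subset[0,\log^3d]$ of length at
least $\eta$,
\[
\bP[\cE,\ x\le W^2\le x']\sim\omega\int_x^{x'}e^{-\beta y/2}\,dy .
\]
\end{theorem}

\begin{proof}
Let $m=\lfloor d^{1/10}\rfloor$ and $s=m\log d$. Primes on $S,\cE,W,L,\omega$
refer to the model with $n$ vectors in $\R^{d+m}$. We realize $S$ as
$S'\cap\ker Z$, with $Z$ an independent Gaussian matrix with $m$ rows.

The numbers $\omega$, $\omega'$ and $\bE v_\ell(S')$, $m/2\le\ell\le2m$, agree
up to factors $e^{Cm}$. We may therefore discard terms of size
$e^{-Am}\omega'$, where $A$ is a large constant. Choose a constant $M$ large in
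terms of $A$, and let $\mu$ be the restriction of $\bP[\cE',W'^2\in\cdot\,]$ to
$[m/M,Mm]$. By \eqref{eq:quarter} and Proposition \ref{prop:thin}, we may
assume that $S'$ is $s$-thin whenever $W'^2\le Mm$. By \eqref{eq:apriori}, we
may then also discard the exceptional events of Lemma \ref{lem:cut}. The error
$Cs(s/d)^{1/3}$ in part (a) of that lemma tends to $0$.

\textsc{Step 1.} We claim that, uniformly for $m/2\le\ell\le2m$,
\begin{equation}\label{eq:mom}
\int\varphi_{\ell+1}\,d\mu\sim\bE v_\ell(S')=2^{-n}\binom n{d+m-\ell}.
\end{equation}
The part $\bP[L'=\ell,W'^2>Mm]$ of the expectation can be discarded by
Proposition \ref{prop:thin}. For $W'^2\le Mm$, formula \eqref{eq:crofton} and
Lemma \ref{lem:cut}(a) give
\[
2v_\ell(S')=\bP[\chi^2_{\ell-1}\le W'^2+o(1)\mid S']
-\bP[\chi^2_{\ell+1}\le W'^2+o(1)\mid S']+O(e^{-s}).
\]
If $W'^2<m/M$, this is at most $(C/M)^{m/5}$ by \eqref{eq:chi}. That range can
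thus be discarded by \eqref{eq:apriori} with $r=m$. On $[m/(2M),2Mm]$ the
densities $\varphi_{\ell\pm1}$ are comparable and have bounded logarithmic
derivatives. In the remaining range, \eqref{eq:chi} therefore gives
$v_\ell(S')=(1+o(1))\varphi_{\ell+1}(W'^2)+O(e^{-s})$. This proves
\eqref{eq:mom}.

\textsc{Step 2.} By \eqref{eq:mom}, the measure $\varphi_m\,d\mu$ has mass
$(1+o(1))\omega$. Let $j=\lfloor\sqrt m\rfloor$. The ratios
$\varphi_{m\pm2j}(y)/\varphi_m(y)$ are within constant factors of
$(y/m)^{\pm j}$. Since $1+\beta=(n-d)^2/d^2$, we have
$\binom n{d+1\mp2j}\sim(1+\beta)^{\mp j}\binom n{d+1}$. Thus \eqref{eq:mom}
also yields
\[
\int\big((1+\beta)y/m\big)^{\pm j}\varphi_m(y)\,\mu(dy)\le C\omega .
\]
By Markov's inequality, $m/y=1+\beta+O(m^{-1/4})$ outside a set of
$\varphi_m\,d\mu$-mass $Ce^{-m^{1/4}}\omega$. For $|z|\le2\log^3d$ and
$y\in[m/M,Mm]$,
\[
\frac{\varphi_m(y-z)}{\varphi_m(y)}
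=\exp\Big(-\frac z2\Big(\frac my-1\Big)+o(1)\Big)=e^{O(\log^3d)}.
\]
Consequently, uniformly in these $z$,
\begin{equation}\label{eq:dens}
\int\varphi_m(y-z)\,\mu(dy)\sim\omega e^{-\beta z/2}.
\end{equation}

\textsc{Step 3.} By \eqref{eq:quarter} and \eqref{eq:kin},
\[
\bP[\cE,\ W^2\le m,\ W'^2>Mm]\le4\,\bP[1\le L'\le9m,\ W'^2>Mm],
\]
which can be discarded. So can $\bP[\cE,W'^2<m/M]$, as in Step 1. For
$W'^2\in[m/M,Mm]$ put $\Theta=W'^2-|\gamma|^2$ as in Lemma \ref{lem:cut}. By
part (a) of that lemma, the event $\{\cE,\ x\le W^2\le x'\}$ lies between the
events $\{x\pm o(1)\le\Theta\le x'\mp o(1)\}$. Given $S'$, the variable
$|\gamma|^2$ has the law of $\chi_m^2$. So the left-hand side of
\eqref{eq:dens} is the density of $\Theta$ on this range of $W'$, and
integration completes the proof.
\end{proof}

\section{Limit theorems for the face numbers}\label{sec:faces}

\subsection{Fixed face-dimension $k$}

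In this subsection $k$ is fixed and $d/n\to\delta\in(0,1)$. Call an event
\emph{negligible} if its probability is $O(d^{-A}\omega)$ for every $A$. Put
\[
r_0=\log^2d,\qquad\cG=\{1\le L\le\log^3d\},\qquad
\cN=\{\text{every $k$-set is a face}\}.
\]
We use Theorem \ref{thm:crit} with $r=d^{1/10}$. Then $\eps\to0$ and the
exceptional event is negligible. By \eqref{eq:apriori},
\begin{equation}\label{eq:G}
\bP[\cG]\le e^{C\log^3d}\,\omega .
\end{equation}
Summing \eqref{eq:L} and comparing with a geometric series shows that, for
$n\ge2d$,
\begin{equation}\label{eq:ratio}
\omega/p=O(\beta+d^{-1/2}),\qquad\text{and}\qquad
\omega/p\sim\beta/2\ \text{ if }\beta\sqrt d\to\infty .
\end{equation}

\begin{lemma}\label{lem:negl}
The events $\{W^2\le r_0,\ L>\log^3d\}$ and $\{\cE,\ W^2>r_0\}\setminus\cN$ are
negligible.
\end{lemma}

\begin{proof}
Given $X$ with $W^2\le r_0$, the probability of $L>\log^3d$ is at most twice
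that of $|\Pi_S\xi|^2>\frac12\log^3d$, hence at most $2e^{-(\log^3d)/5}$ for
large $d$. The first claim follows from \eqref{eq:apriori}.

For a cone $K\ne\{0\}$, Gaussian isoperimetry and $v_0(K)\le1/2$ give
$\bP[h_{T_K}(g)\le1]\ge2\Phi(1)v_0(K)$. Hence
$v_0(K)\le2\sum_{\ell\ge1}v_\ell(K)\bP[\chi_\ell\le1]$. Fix a $k$-set $I$ and
apply this and \eqref{eq:crofton} to $K=S^I$. Since $W(S^I)\ge W$, we obtain
\[
\bP[\cE,\ W^2>r_0,\ I\text{ is not a face}]\le
C\sum_{\ell\ge1}\bP[\chi_\ell\le1]\;\bP[L'=\ell,\ W(S^I)^2>r_0],
\]
where $L'$ refers to $S^I$. The terms with $\ell\le r_0/C$ have a negligible
sum by Proposition \ref{prop:thin}. So do the others, since they are bounded by
$(e/\ell)^{\ell/2}e^{C\ell}\omega$. It remains to sum over the $\binom nk$ sets
$I$.
\end{proof}

\begin{theorem}\label{thm:law}
Let $d/n\to\delta\in(0,1)$. For all fixed $k\ge1$ and $x>0$,
\[
\bP[R_k\le F_k(x)]\sim\frac\omega p\int_0^xe^{-\beta y/2}\,dy .
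\]
\end{theorem}

\begin{proof}
On $\cG$ we have $|J|/n\to\delta$. We apply Lemma \ref{lem:rep}(a), the
Dvoretzky--Kiefer--Wolfowitz inequality and \eqref{eq:G}. Outside a negligible
event, the empirical distribution function of $t_1^2,\dots,t_n^2$ is uniformly
within $o(1)$ of $F_1$. The proportion of $k$-sets with $|t_I|^2\le y$ is then
$F_k(y)+o(1)$, uniformly in $y\ge0$.

Sets with $t_I=0$ are always faces, and $F_k$ is uniformly continuous on
$[0,\infty)$. Theorem \ref{thm:crit} and Lemma \ref{lem:negl} therefore show
that, for each $\eta>0$, the event
\[
\big\{\cE,\ \text{the proportion of faces among the $k$-sets differs from }
F_k(W^2)\text{ by more than }\eta\big\}
\]
has negligible intersection with $\{L\ge1\}$. This event is determined by $X$,
and $\bP[L\ge1\mid X]\ge1/2$ on $\cE$, so it is itself negligible. Since $F_k$
is strictly increasing, Theorem \ref{thm:local} completes the proof.
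\end{proof}

\begin{remark}
If $\delta<1/2$, then by \eqref{eq:ratio} $R_k$ converges in distribution to
$F_k(E)$, where $E$ is exponential with mean $2\delta^2/(1-2\delta)$. The mean
of this limit is $(2\delta)^k$, as in \cite{HS1}. In the window
\eqref{eq:GKT},
\[
\frac\omega p\sim\frac{e^{-c^2/4}}{\Phi(-c/\sqrt2)\sqrt{\pi d}},
\]
and the remaining factor $k/2$ in \eqref{eq:GKT} is
$\int_0^\infty(1-F_k(x))\,dx$.
\end{remark}

We turn to neighbourliness. Recall $\Psi_k$ from \eqref{eq:Psi}.

\begin{theorem}\label{thm:nb}
Let $d/n\to\delta\in(0,1)$ and fix $k\ge1$.
\begin{enumerate}
\item[(a)] With the last factor read as $2k\log d$ when $\beta=0$,
\[
\bP[C_{n,d}\text{ is not $k$-neighbourly}]\sim
\frac\omega p\cdot\frac{2(1-\Psi_k)}\beta .
\]
\item[(b)] If $n\ge2d$, then
$\bP[C_{n,d}\text{ is $k$-neighbourly}]\sim\Psi_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Step 1: decoupling the largest weights from $W$.}
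Work on $\cG$. Given $J$, the variables $U_i=2\Phi(-t_i)$, $i\notin J$, are
independent and uniform on $[0,1]$. Let $\nu=\lceil\log^4d\rceil$. Let $I_0$
index the $\nu$ smallest $U_i$, and let $U^*$ be the next smallest. Replace the
$U_i$, $i\in I_0$, by $U^*V_1,\dots,U^*V_\nu$, where the $V_i$ are new
independent uniform variables, and change the $t_i$ accordingly. By Lemma
\ref{lem:rep}(a), this preserves the law of the configuration on $\cG$. It
leaves $u$, $J$ and $S^{I_0}$ unchanged. We mark the new configuration by a
tilde.

Apply Theorem \ref{thm:crit} to both configurations. Outside a negligible
event, $\tilde W^2=W^2+o(1)$. Moreover, if $\Sigma$ is the sum of the $k$
largest $\tilde t_i^2$, then $\tilde\cN$ holds when $W^2>\Sigma+o(1)$ and fails
when $W^2<\Sigma-o(1)$.

By Chernoff's bound and \eqref{eq:G}, we may also assume
$|(n-d)U^*/\nu-1|\le\nu^{-1/10}$. Let $V_{(1)}<V_{(2)}<\cdots$ be the order
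statistics, and put
\[
x_d=2k\log\frac{n-d}{\sqrt{\pi\log d}},\qquad
\Xi=x_d-2\sum_{i\le k}\log(\nu V_{(i)}).
\]
Define $\Xi'$ in the same way with $\max(V_{(i)},\nu^{-2})$ in place of
$V_{(i)}$. Both variables are independent of $(X,\xi)$. Every resampled weight
satisfies $\tilde t_i^2\ge(2-o(1))\log d$, with asymptotic equality if the
corresponding uniform variable is at least $\nu^{-2}$. From
$2\Phi(-t)\sim\sqrt{2/\pi}\,e^{-t^2/2}/t$ and monotonicity we get
\begin{equation}\label{eq:sand}
\Xi'-o(1)\le\Sigma\le\Xi+o(1).
\end{equation}

\textsc{Step 2: an integral.}
The density of $(\nu V_{(i)})_{i\le k}$ on $\{0<y_1<\dots<y_k\}$ tends to
$e^{-y_k}$ and is bounded by $e^{-y_k/2}$. Also,
\[
\int_{0<y_1<\dots<y_k}(y_1\cdots y_k)^\beta e^{-y_k}\,dy
=\frac{\Gamma(k\beta+k+1)}{k!\,(\beta+1)^k}.
\]
Since $\beta$ converges in $(-1,\infty)$, dominated convergence gives
\begin{equation}\label{eq:int}
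\bE e^{-\beta\Xi/2}\sim\Psi_k,\qquad
\bE\int_0^\Xi e^{-\beta y/2}\,dy\sim\frac{2(1-\Psi_k)}\beta .
\end{equation}
For $\delta\neq1/2$ the second relation follows from the first. For
$\delta=1/2$ both of its sides are equivalent to
$\int_0^{x_d}e^{-\beta y/2}dy$. Both relations persist if $\Xi$ is replaced by
$\Xi'$, shifted by $o(1)$, or truncated at a level of order $r_0$.

\textsc{Step 3: part (a) for $\delta\ge1/2$.}
By Lemma \ref{lem:negl} and \eqref{eq:L},
\[
\bP[\cE\setminus\cN]
=\bP[\cG,\ \tilde W^2\le r_0,\ \tilde\cN\text{ fails}]+O(\omega).
\]
By Step 1 and the same two facts, up to $O(\omega)$ this lies between
\[
\bP[\cE,\ W^2<\Xi'-o(1)]\quad\text{and}\quad
\bP[\cE,\ W^2\le\min(\Xi,r_0)+o(1)].
\]
By Theorem \ref{thm:local} and \eqref{eq:int}, both are equivalent to
$2\omega(1-\Psi_k)/\beta$. As $\lim\beta\le0$, the factor $2(1-\Psi_k)/\beta$
tends to infinity, so the error $O(\omega)$ is irrelevant.

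\textsc{Step 4: part (b).}
If $\beta\log d\to0$, then $\Psi_k\to1$, and the claim follows from Step 3 and
\eqref{eq:ratio}. Passing to subsequences, we may thus assume that
$\beta\log d$ is bounded away from zero. Then $\omega\sim p\beta/2$.

The ratio $\bP[L=\ell+1]/\bP[L=\ell]$ is at most $(1+\beta)^{-1/2}$ for
$\ell\ge1$. By Chebyshev's inequality given $X$,
\[
\bP[\cE,W^2>r_0]\le2\,\bP[L>r_0/2]\le2p(1+\beta)^{-r_0/5}=o(p\Psi_k).
\]
Since $\Xi'\ge(2-o(1))\log d$, Step 1 and Lemma \ref{lem:negl} show that
$\{\cN,\ W^2\le\log d\}$ has negligible intersection with $\{L\ge1\}$. As
before, it is then itself negligible. On $\{W^2>\log d\}$ we have
$\bP[L\ge1\mid X]\to1$ uniformly. Hence, up to a factor $1+o(1)$ and an error
$o(p\Psi_k)$, the probability $\bP[\cN]$ lies between
\[
\bP[\cE,\ \Xi+o(1)<W^2\le r_0-1]\quad\text{and}\quad
\bP[\cE,\ \Xi'-o(1)\le W^2\le r_0+1].
\]
By Theorem \ref{thm:local} and \eqref{eq:int}, both are equivalent to
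$2\omega\Psi_k/\beta\sim p\Psi_k$. This proves (b). For $\delta<1/2$, it
follows that both sides of (a) tend to $1$.
\end{proof}

\begin{remark}\label{rem:free}
Some assumption on the law of the generators is needed, although the
expectation formula only requires an even law that vanishes on hyperplanes. Take
$X_i=\pm(1,s_i,\dots,s_i^{d-1})$, with independent fair signs and $s_i$ uniform
on $[0,1]$. Order the signs according to the $s_i$. If there are at most
$d-1-2k$ sign changes, the signs are realized by a polynomial of at most that
degree. Multiplying it by $\prod_{i\in I}(s-s_i)^2$ shows that every $k$-set
$I$ is a face. For $\delta<1/2$ the conditional probability of
$k$-neighbourliness is therefore at least
$p_{n,d-2k}/p_{n,d}\to(\delta/(1-\delta))^{2k}>0$, whereas $\Psi_k\to0$.
\end{remark}

\subsection{Increasing face-dimension $k$}

Now let $k=k(d)\in\{1,\dots,d-1\}$. If $\delta<1/2$ and $k\to\infty$, then
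$\bE R_k\to0$ \cite{HS1}. If $\delta>1/2$ and
$(2d-n-k)/\sqrt d\to\pm\infty$, the Cover--Efron formula shows that $\bE R_k$
tends to $1$ or $0$, respectively. Up to passing to subsequences, the next two
theorems cover all other cases.

\begin{theorem}\label{thm:half}
Let $n\sim2d$ and
$G(x)=\bP[\Bin(n,1/2)<d-x]/\bP[\Bin(n,1/2)<d]$. For all $y,\eta\in(0,1)$,
\[
G\big((1+\eta)k/2\big)-o(1)\le\bP[R_k>y]\le G\big((1-\eta)k/2\big)+o(1).
\]
The same bounds hold for $\bP[R_k=1]$ with $2k\log(n/k)$ in place of $k/2$.
In particular, let $n=2d+c\sqrt d+o(\sqrt d)$ and $b>0$.
\begin{enumerate}
\item[(a)] If $k\sim b\sqrt d$, then $R_k$ converges in distribution to a
Bernoulli variable with mean $\Phi(-(c+b)/\sqrt2)/\Phi(-c/\sqrt2)$.
\item[(b)] If $k\sim b\sqrt d/\log d$, then the probability of
$k$-neighbourliness tends to $\Phi(-(c+2b)/\sqrt2)/\Phi(-c/\sqrt2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
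We work conditionally on $\cE$. Since $\omega/p\to0$, formula \eqref{eq:L}
shows that $L$ has tail function $G+o(1)$ on $[0,\infty)$. Along a subsequence,
$(n-2d)/\sqrt d$ tends to $-\infty$, to a real number, or to $+\infty$. Put
$s=2d-n$, $\sqrt d$, or $d/(n-2d)$, respectively. Then $s\to\infty$ and
$s=o(d)$. By \eqref{eq:L}, $L/s$ converges in distribution to a variable with
values in $(0,\infty)$, which is constant, truncated normal, or exponential,
respectively. Also $W^2/L\to1$ in probability, since both
$|\Pi_S\xi|-W$ and $|\Pi_S\xi|-\sqrt L$ are tight.

Suppose that $k=O(s)$. Theorem \ref{thm:crit} with $r=s\log^2(d/s)$ applies to
all $k$-sets with probability tending to one, and $\eps=o(s)$. The weights
consist of $n/2+o(n)$ zeros and independent copies of $|N|$. By Chebyshev's
inequality, all but a vanishing proportion of the $k$-sets satisfy
$|t_I|^2=k/2+o(s)$. By the standard asymptotics of Gaussian order statistics,
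$\max_{|I|=k}|t_I|^2\sim2k\log(n/k)$ in probability. This gives both pairs of
bounds.

Finally, $R_k$ is non-increasing in $k$, because subsets of faces are faces. If
$k/s\to\infty$, comparison with large multiples of $s$ shows that all terms in
the bounds tend to $0$. Parts (a) and (b) follow from the central limit theorem.
\end{proof}

\begin{theorem}\label{thm:window}
Let $d/n\to\delta\in(1/2,1)$ and $(2d-n-k)/\sqrt{n-k}\to x\in\R$. Define
$\psi\in(0,\pi/2)$ and $\sigma\in(0,1)$ by
\[
\psi+\cot\psi=\frac{\pi\delta}{2(1-\delta)},\qquad
\sigma=\frac{2(1-\delta)}\pi\,(2\psi+\sin2\psi).
\]
Then $R_k$ converges in distribution to
$\Phi\big((x+\sqrt\sigma N)/\sqrt{1-\sigma}\big)$.
\end{theorem}

The mean of the limit is $\Phi(x)$, which is the value found in
\cite[Theorem 4.4]{GKT}.

For the proof let $m=n-d$, let $Y_1,\dots,Y_n$ be independent Gaussian vectors
in $\R^m$, and put
\[
K_A=\{w:\langle Y_i,w\rangle\ge0\text{ for all }i\in A\}.
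\]
By the Gale coupling of \cite[Section 2]{Kab}, the family of faces has the same
law as the family of sets $I$, $1\le|I|<d$, with $K_{[n]\setminus I}=\{0\}$.
Since $p\to1$, conditioning on $\cE$ may be ignored. Below, $\xi$ and $\xi'$
are further independent Gaussian vectors in $\R^m$. An event is
\emph{overwhelming} if its complement has probability $O(m^{-A})$ for every
$A$. We need two lemmas.

\begin{lemma}\label{lem:one}
Fix $\eta>0$, and let $K\subset\R^m$ be a cone with
$\Delta=\Delta(K)\ge\eta m$. Put $K'=K\cap\{\langle g,\cdot\rangle\ge0\}$ and
$\zeta=\langle g,\Pi_K\xi\rangle/\sqrt\Delta$. Let $\lambda\ge0$ minimize
$|\Pi_K(\xi+\lambda g)|$. Then
\[
\Pi_{K'}\xi=\Pi_K(\xi+\lambda g),\qquad
\langle g,\Pi_{K'}\xi\rangle=\sqrt\Delta\,\zeta_+ .
\]
As $m\to\infty$, uniformly in $K$, the event $\{\lambda\le1\}$ is overwhelming
and, in every $L^a$ with $a<\infty$,
\[
\sqrt\Delta\min(\lambda,1)-\zeta_-\to0,\qquad
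|\Pi_K\xi|^2-|\Pi_{K'}\xi|^2-\zeta_-^2\to0 .
\]
\end{lemma}

\begin{proof}
The vector $\Pi_{K'}\xi$ is the shortest one in $\xi+\R_+g-K^\circ$, where
$K^\circ$ is the polar cone. This gives the first identity. The second says
that the new constraint is active if $\Pi_K\xi$ violates it, and irrelevant
otherwise.

The function $f=|\Pi_K\cdot|^2$ is convex and $2$-homogeneous, with gradient
$2\Pi_K$. For $0\le s\le\sqrt\Delta$ and $h=s/\sqrt\Delta$ put
\[
\phi(s)=f(\xi+hg)-f(\xi)-2s\zeta .
\]
This is convex and non-decreasing in $s$, and $\bE\phi(s)=s^2$. Its gradient in
$g$ has norm at most $2h^2|g|$, so its variance given $\xi$ is at most
$4h^4m$. Let $f=\sum_jf_j$ be the Hermite expansion. By homogeneity and
Mehler's formula,
\[
\bE[\phi(s)\mid\xi]=\sum_j\big((1+h^2)^{1-j/2}-1\big)f_j(\xi).
\]
For $j\ge1$ the coefficient is at most $jh^2/2$ in modulus. Since $\Pi_K$ is
$1$-Lipschitz,
\[
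\sum_jj^2\|f_j\|_2^2=\bE|\nabla f|^2+\bE\|\nabla^2f\|_{\mathrm{HS}}^2\le8m .
\]
Thus $\phi(s)$ has variance at most $6ms^4/\Delta^2$. It follows that
$\phi(s)\to s^2$ in probability, locally uniformly in $s$. By convexity, the
minimizer $\sqrt\Delta\lambda$ and the minimum of $2s\zeta+\phi(s)$ differ from
$\zeta_-$ and $-\zeta_-^2$ by terms tending to $0$ in probability.

It remains to bound moments. The full gradient of $\phi(s)$ has norm at most
$Ch|g|$, so $\|\phi(s)-s^2\|_a\le C_{a,\eta}s$. Hence, for
$1\le s\le\sqrt\Delta$ and every $a$,
\[
\bP[\sqrt\Delta\lambda>s]\le\bP[\phi(s)\le2s|\zeta|]\le C_{a,\eta}s^{-a}.
\]
Together with
$0\le|\Pi_K\xi|^2-|\Pi_{K'}\xi|^2\le\min(2\sqrt\Delta\lambda|\zeta|,|\xi|^2)$,
this gives uniformly bounded moments of all orders.
\end{proof}

For standard normal $\zeta,\zeta'$ with correlation $q$, put
\[
\kappa(q)=2\,\bE\zeta_-\zeta'_-
=\frac{\sqrt{1-q^2}+q(\pi/2+\arcsin q)}\pi,\qquad
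\Lambda(q)=\operatorname{Cov}(\zeta_-^2,\zeta_-'^2).
\]
Then $0\le\kappa'\le1$, $\Lambda(0)=0$, and $\Lambda'=2\kappa$ by Gaussian
integration by parts. For $\tau\in[0,1]$ let $q(\tau)$ be the unique solution
of $q=\tau\kappa(q)$.

\begin{lemma}\label{lem:overlap}
Fix $\eta>0$ and let $|A|,|A'|\le2(1-\eta)m$. Put $\tau=|A\cap A'|/(2m)$. The
cosine $Q$ of the angle between $z=\Pi_{K_A}\xi$ and $z'=\Pi_{K_{A'}}\xi'$
satisfies $Q-q(\tau)\to0$ in probability, uniformly in $A$ and $A'$.
\end{lemma}

\begin{proof}
Put $D=m-|A|/2$ and $D'=m-|A'|/2$. By \eqref{eq:L}, $|z|^2$ is chi-squared with
$(m-\Bin(|A|,1/2))_+$ degrees of freedom. Its variance given $K_A$ is at most
$4m$. So the event
\begin{equation}\label{eq:Delta}
|z|^2=D+O(m^{2/3}),\qquad\Delta(K_A)=D+O(m^{2/3})
\end{equation}
is overwhelming. The same holds for $A'$, and for the sets obtained by deleting
one index. Write $z=\xi+\sum_{i\in A}\lambda_iY_i$, where the $\lambda_i\ge0$
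minimize the norm of this expression. Then
\begin{equation}\label{eq:kkt}
\langle z,z'\rangle=\langle\xi,z'\rangle
+\sum_{i\in A}\lambda_i\langle Y_i,z'\rangle .
\end{equation}

Fix $i\in A$, delete it from both sets, and apply Lemma \ref{lem:one} with
$g=Y_i$. The projections move by tight amounts, so the new cosine $Q_i$
satisfies $Q_i-Q\to0$ in probability. Given everything except $Y_i$, the
corresponding variables $\zeta,\zeta'$ are jointly normal with correlation
$Q_i$, and their variances are $1+o(1)$ on an overwhelming event. On an
overwhelming event which does not depend on $i$, and up to $o(1)$ in $L^1$,
\[
\sqrt{D/D'}\,\lambda_i\langle Y_i,z'\rangle
=\zeta_-\zeta'+\mathbf 1_{\{i\in A'\}}\,\zeta_-\zeta'_- .
\]
The conditional mean of the right-hand side is
$\frac12(-Q_i+\mathbf 1_{\{i\in A'\}}\kappa(Q_i))+o(1)$.

Let $H(q)=q-\tau\kappa(q)$. Multiply \eqref{eq:kkt} by $\sqrt{D/D'}\,H(Q)$ and
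take expectations on that event, replacing $H(Q)$ by $H(Q_i)$ in the $i$-th
term. Since $\bE|\langle\xi,z'\rangle|\le\sqrt m$, we obtain
\[
D\,\bE[QH(Q)]=-\frac{|A|}2\,\bE[QH(Q)]+m\tau\,\bE[\kappa(Q)H(Q)]+o(m).
\]
This says that $\bE H(Q)^2\to0$. The claim follows because $H'\ge\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $A_1,\dots,A_j$ be independent uniform $(n-k)$-subsets of $[n]$. Then
\[
\bE R_k^j=\bP[K_{A_1}=\dots=K_{A_j}=\{0\}]+o(1).
\]
Put $\tau_0=2(1-\delta)$, so that $n-k\sim2m\sim\tau_0n$. Fix $\eta\in(0,1)$
and let $n_1=\lfloor(1-\eta)n\rfloor$. We condition on the sets $A_a$. By the
law of large numbers we may assume that
\[
|A_a\cap[n_1]|\sim2m(1-\eta),\qquad
|A_a\cap A_b\cap[n_1]|\sim2m(1-\eta)\tau_0\quad(a\ne b).
\]

Reveal $Y_1,\dots,Y_{n_1}$ one at a time, and consider
\[
M_i^a=\Delta(K_{A_a\cap[i]})-m+\tfrac12|A_a\cap[i]| .
\]
By \eqref{eq:kin}, a random half-space lowers $\Delta(K)$ by $(1-v_0(K))/2$ on
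average. By \eqref{eq:L}, $\bE v_0(K_{A_a\cap[i]})$ is exponentially small for
$i\le n_1$. So $M^a$ is a martingale up to a drift that vanishes in $L^1$.

By Lemma \ref{lem:one} and \eqref{eq:Delta}, the increment at $i\in A_a$ equals
$\frac12-\bE_\xi\zeta_-^2$ up to $o(1)$ in $L^4$, and has bounded fourth
moment. By Lemma \ref{lem:overlap}, the conditional covariance of the
increments of $M^a$ and $M^b$ at $i\in A_a\cap A_b$ is, up to $o(1)$ in $L^1$,
\[
\Lambda\Big(q\Big(\frac{|A_a\cap A_b\cap[i-1]|}{2m}\Big)\Big).
\]
This includes $a=b$. By the martingale central limit theorem,
$(M^a_{n_1}/\sqrt{m/2})_{a\le j}$ converges to a centred normal vector with
variances $\varsigma(1-\eta)$ and covariances $\varsigma((1-\eta)\tau_0)$,
where
\[
\varsigma(\tau)=4\int_0^\tau\Lambda(q(s))\,ds .
\]
Write $q=q(\tau)$. Integrating by parts, with $\Lambda'=2\kappa$ and
$\tau=q/\kappa(q)$, gives
\[
\varsigma(\tau)=4\tau\Lambda(q)-4q^2=4\tau\big(\Lambda(q)-q\kappa(q)\big)
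=\frac{4\tau}\pi\int_0^q\sqrt{1-s^2}\,ds .
\]
Thus $\varsigma(1)=1$. Substitution shows that $q(\tau_0)=\sin\psi$ and
$\varsigma(\tau_0)=\sigma$.

It remains to add the last $n_2=|A_a\setminus[n_1]|\sim2\eta m$ half-spaces to
$K=K_{A_a\cap[n_1]}$. Let $V$ have the distribution $(v_\ell(K))_\ell$. By
\eqref{eq:kin}, with an independent binomial variable,
\[
\bE[v_0(K_{A_a})\mid K]=\bP[V\le\Bin(n_2,1/2)\mid K].
\]
The difference $\Bin(n_2,1/2)-V$ has conditional mean
\[
n_2/2-\Delta(K)=(x+o(1))\sqrt{m/2}-M^a_{n_1}.
\]
By \eqref{eq:Delta}, its conditional variance is at most $C\eta m$ on an
overwhelming event. Recall that $v_0$ equals $1$ for the cone $\{0\}$ and is at
most $1/2$ otherwise. Suppose that the conditional mean exceeds
$\eta^{1/4}\sqrt m$ in modulus. By Chebyshev's inequality, outside conditional
probability $C\sqrt\eta$, we then have $K_{A_a}=\{0\}$ exactly when this mean
is positive.

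Letting $d\to\infty$ and then $\eta\to0$, we conclude that
\[
\bE R_k^j\to
\bP\big[\sqrt\sigma N+\sqrt{1-\sigma}\,N_a<x\text{ for all }a\le j\big]
=\bE\,\Phi\Big(\frac{x+\sqrt\sigma N}{\sqrt{1-\sigma}}\Big)^j .
\]
Since $0\le R_k\le1$, convergence of all moments proves the theorem.
\end{proof}

\subsection{Application to random Gale diagrams}

Schneider \cite{Sch} defines a random combinatorial type of $d$-polytope,
$G_{n,d}$, by taking as its Gale diagram $n$ independent vectors in
$\R^{n-d-1}$ conditioned to span that space positively. If the vectors are
uniform on the sphere, $G_{n,d}$ has the law of a cross-section of
$C_{n,d+1}$ \cite[Section 3]{Kab}. All theorems of this section therefore apply
to $f_{k-1}(G_{n,d})$, with $d+1$ in place of $d$. This substitution changes
$\beta$ by $O(1/d)$, so Theorem \ref{thm:nb} gives in particular the following.

\begin{corollary}
Let $k$ be fixed, $n\ge2d+2$ and $d/n\to\delta\in(0,1/2]$. For the uniform
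random Gale diagram, the probability that every $k$ of the $n$ points span a
face of $G_{n,d}$ is asymptotically equivalent to $\Psi_k$.
\end{corollary}

\end{document}
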